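\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Spaces of Positive Scalar Curvature Metrics\\ for Proper Actions}
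\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected Lie group $G$, with maximal compact subgroup $K$, act properly and cocompactly on $M=G\times_KN$. Guo, Mathai and Wang showed that a $K$-invariant metric of positive scalar curvature on $N$ induces a $G$-invariant one on $M$. We prove that induction is a homotopy equivalence between the two spaces of such metrics whenever $K$ acts on $N$ through an abelian group. This is exactly the range not covered by the existence theorem of Lawson and Yau. If $G$ has no non-compact simple factor other than $\mathfrak{sl}(2,\R)$, the equivalence holds for every action. There is no condition on orbit types, dimension or spin structures. The main tool is a codimension-two version of the Schoen--Yau graph deformation, which has smooth solutions in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

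This paper concerns the space $\cR^+(M)^G$ of $G$-invariant Riemannian metrics of positive scalar curvature, with the $C^\infty$-topology, where a Lie group $G$ acts smoothly, properly and cocompactly on a manifold $M$. If $G$ is almost-connected, with maximal compact subgroup $K$, then $M=G\times_KN$ for a closed $K$-manifold $N$, by Abels' theorem \cite{Abels}. One of the main theorems of Guo, Mathai and Wang \cite[Section 6.2]{GMW} is that $\cR^+(M)^G$ is non-empty if $\cR^+(N)^K$ is. Up to a constant factor, their metric is $g_N\oplus tb$, where $b$ is an invariant metric on $G/K$ and $t$ is large. Choosing $t$ continuously in $g_N$ gives the \emph{induction map}
\[
\Ind\colon \cR^+(N)^K\longrightarrow \cR^+(M)^G .
\]

A general $G$-invariant metric is far from being induced, and its restriction to $N$ need not have positive scalar curvature. We show that, under a mild hypothesis, induction nevertheless accounts for the whole space. Let $G$ be connected. Each non-compact simple ideal of $\kg/\mathrm{rad}\,\kg$ gives a symmetric space on which $G$ acts transitively; call these spaces $X_1,\dots,X_r$. Consider the condition
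\begin{equation}\tag{$*$}\label{star}
\text{for each $i$, either $X_i=\HH^2$ or every stabiliser $G_x$ fixes exactly one point of $X_i$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let a connected Lie group $G$ act properly and cocompactly on $M=G\times_KN$. If \eqref{star} holds, then $\Ind\colon\cR^+(N)^K\to\cR^+(M)^G$ is a homotopy equivalence. Condition \eqref{star} holds in each of the following cases:
\begin{enumerate}
\item $G$ is any connected Lie group, and $K$ acts on $N$ through an abelian group;
\item every non-compact simple ideal of $\kg/\mathrm{rad}\,\kg$ is $\mathfrak{sl}(2,\R)$, and the action is arbitrary.
\end{enumerate}
\end{theorem}

Case (2) includes all connected amenable groups. In case (1) the theorem of Lawson and Yau \cite{LY} does not apply, and invariant metrics of positive scalar curvature may fail to exist. The two results together give the converse of the theorem of \cite{GMW} for all connected groups (Corollary \ref{cor:converse}).

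The existence theorem of \cite{GMW} was extended to non-cocompact actions by Guo, Hochs and Mathai \cite{GHM}. For compact groups, B\'erard-Bergery \cite{BB} compared a free circle action with its quotient. B\"ar and Hanke \cite{BH} proved that $\cR^+(N)^K$ is contractible when a normal circle has a fixed component of codimension two. Theorem \ref{thm:main} transfers results of the latter kind to non-compact groups (Section \ref{sec:applications}).

The proof deforms a metric $g$ to $g+t\pi^*g_X$, where $\pi\colon M\to X$ is an equivariant map solving an elliptic equation, and lets $t$ tend to infinity. For $X=\R$ this is the graph deformation of Schoen and Yau \cite{SY}, including their capillarity term. Its form for weighted scalar curvature with a fixed density appears in recent work of OpenAI \cite{OAI1,OAI2} and of Wang and Zhu \cite{WZ}. These arguments use one real function at a time, which cannot be done invariantly when $G$ rotates the target. Our new ingredient is a system for maps into any Hadamard manifold: the Euler--Lagrange system of $\tr(\delta+d\pi\,d\pi^*)^{1/2}$, which differs from the minimal surface system. We prove the scalar curvature inequality for it in every codimension, and a priori estimates in codimension two.

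Section \ref{sec:induction} sets up the induction map and outlines the proof. Section \ref{sec:graph} computes the scalar curvature of a graph, and Section \ref{sec:existence} solves the graph equation in families. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

The natural complete statement is that $\Ind$ is a homotopy equivalence for every almost-connected $G$ and every action. We do not prove this. Disconnected groups, and the non-abelian actions that violate \eqref{star}, remain open here; Remark \ref{rem:gap} locates the difficulty.

\section{Induction from the Slice}\label{sec:induction}

From now on, groups are connected Lie groups and their actions on $M$ are proper and cocompact. Thus invariant functions on $M$ attain their extrema and invariant vector fields are complete. We put $n=\dim M$.

\subsection{Weighted Scalar Curvature}
For a metric $g$ with scalar curvature $\kappa_g$ and a smooth positive density $\mu=e^{-f}\vol_g$, we use Perelman's \cite{Perelman} weighted scalar curvature
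\[
\kappa(g,\mu)=\kappa_g+2\Delta f-|df|^2 .
\]
It does not change when $\mu$ is multiplied by a constant. Let $\cP(M,G)$ be the space of invariant pairs $(g,\mu)$ with $\kappa(g,\mu)>0$. The following conformal argument is standard; compare \cite[Theorem A(1)]{AFH}.

\begin{lemma}\label{lem:conformal}
The map $g\mapsto(g,\vol_g)$ is a homotopy equivalence $\cR^+(M)^G\to\cP(M,G)$.
\end{lemma}

\begin{proof}
If $n\le1$, both spaces are empty, as one sees at a maximum of $f$. Otherwise put $g_s=e^{-2sf/(n-1)}g$ and $\mu_s=e^{-(1-s)f}\vol_{g_s}$ for $s\in[0,1]$. Then
\[
e^{-2sf/(n-1)}\kappa(g_s,\mu_s)=\kappa(g,\mu)+\frac{s(2-s)}{n-1}|df|^2,
\]
so this is a deformation retraction.
\end{proof}

\subsection{The Induction Map}
Let $L\supset K$ be a closed subgroup such that $X=G/L$ has an invariant metric $g_X$. Every smooth equivariant map $\pi\colon M\to X$ is a submersion. Its fibres carry the metric induced by $g$ and the density $\mu/\pi^*\vol_X$. Let $\kappa_\infty(g,\mu,\pi)$ denote their weighted scalar curvature.

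\begin{lemma}\label{lem:adiabatic}
As $t\to\infty$, $\kappa(g+t\pi^*g_X,\mu)\to\kappa_\infty(g,\mu,\pi)$, uniformly on $M$ and locally uniformly in $(g,\mu,\pi)$.
\end{lemma}

\begin{proof}
At a given point choose coordinates $(x,y)$ with $\pi=y$, and substitute $y/\sqrt t$ for $y$. The metric converges smoothly to the product of the fibre with a Euclidean space. Up to constants, the density converges to the product density. Uniformity follows from cocompactness.
\end{proof}

Let $\pi_0\colon M\to G/K\to X$ be the projection and $M'=L\times_KN$ its fibre. Using an invariant complement to $\ker d\pi_0$, we can extend each $L$-invariant pair $p$ on $M'$ to a $G$-invariant pair $(g,\mu)$ on $M$, continuously in $p$. Define
\[
I_L^G\colon\cP(M',L)\to\cP(M,G),\qquad p\mapsto(g+t(p)\pi_0^*g_X,\mu).
\]
Here $t(p)$ is continuous and so large that the weighted scalar curvature is positive for all $t\ge t(p)$. Such a function exists by Lemma \ref{lem:adiabatic} and a partition of unity. The extensions form a convex set, so the homotopy class of $I_L^G$ does not depend on the choices.

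For $L=K$ we may take the extension $g_N\oplus b$, defined by a $K$-invariant complement of $\kk$ in $\kg$. Thus $I_K^G$ corresponds to $\Ind$ under Lemma \ref{lem:conformal}.

\begin{lemma}\label{lem:stages}
The composition $I_L^G\circ I_K^L$ is homotopic to $I_K^G$.
\end{lemma}

\begin{proof}
Let $\varpi\colon M\to G/K$ be the projection and $(g,\mu)$ an extension of $p\in\cP(N,K)$. The pair $(g+t\varpi^*b+s\pi_0^*g_X,\mu)$ represents $I_K^G(p)$ for $s=0$, and $I_L^GI_K^L(p)$ for large $s$. As $t\to\infty$, its weighted scalar curvature tends to that of $p$, uniformly in $s\ge0$. To see this, repeat the proof of Lemma \ref{lem:adiabatic} in coordinates on $G/K$ adapted to $G/K\to X$. Rescale the coordinates of $X$ by $\sqrt{t+s}$ and the others by $\sqrt t$.
\end{proof}

\subsection{Overview of the Proof}
We pass from $G$ to $K$ in steps of two kinds. The first replaces $G$ by a subgroup.

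\begin{theorem}\label{thm:descent}
The map $I_L^G$ is a weak homotopy equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $X=\R$, and $G$ acts through a surjection onto the translations;
\item[(b)] $X=\HH^2$, and $G$ is unimodular and acts through a surjection onto $PSL(2,\R)$;
\item[(c)] $X$ is a symmetric space of non-compact type, and every stabiliser $G_x$ fixes exactly one point of $X$.
\end{enumerate}
\end{theorem}

The second kind of step divides by a normal vector subgroup. It is elementary and is treated in Proposition \ref{prop:vector}.

\section{Scalar Curvature of a Graph}\label{sec:graph}

The computations in this section are local. Let $X$ be a Hadamard manifold of dimension $m\le n$, let $\pi\colon M\to X$ be smooth, and write $P=d\pi$. For $t>0$ put $\delta=1/t$ and
\[
g_t=g+t\pi^*g_X,\qquad Y=Y_\delta(P)=(\delta+PP^*)^{-1/2}P .
\]
We regard $Y$ as a vector field with values in $\pi^*TX$, and set
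\[
\tau=\dv_\mu Y,\qquad \sigma=\dv_gY=\tau+Y(\nabla f).
\]
The metric $g_t$ is the one induced on the graph of $\pi$ in $(M,g)\times(X,tg_X)$. Let $A$ be the second fundamental form of this graph and $H$ its trace. We identify the normal bundle with $\pi^*TX$ by the frames given below.

\begin{proposition}\label{prop:graph}
There is a function $\cQ\ge0$ such that
\[
\kappa(g_t,\mu)\ \ge\ \kappa(g,\mu)+\cQ+|\tau|^2+2\langle Y,\nabla\tau\rangle .
\]
If $m\le2$, then $\cQ\ge|H-\sigma|^2$.
\end{proposition}

We start with a general formula.

\begin{lemma}\label{lem:change}
Let $g'$ be a second metric, with inverse $\gamma'$, and let $C=\nabla'-\nabla$ be the difference of the Levi-Civita connections. Then
\[
\kappa(g',\mu)=\langle\Ric_g+\nabla^2f,\gamma'\rangle-\dv_\mu\dv_\mu\gamma'+\gamma'^{ij}C^k_{jl}C^l_{ik}.
\]
\end{lemma}

\begin{proof}
Write $\vol_{g'}=e^\omega\vol_g$. We have
\[
C^k_{ki}=\omega_i,\qquad \nabla_k\gamma'^{ij}=-C^i_{kl}\gamma'^{lj}-C^j_{kl}\gamma'^{il},\qquad \gamma'^{ij}C^k_{ij}=-\nabla_i\gamma'^{ik}-\gamma'^{kl}\omega_l .
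\]
Contract $\Ric'_{ij}=\Ric_{ij}+\nabla_kC^k_{ij}-\nabla_jC^k_{ki}+C^k_{kl}C^l_{ij}-C^k_{jl}C^l_{ik}$ with $\gamma'$. These relations give
\[
\kappa_{g'}+2\Delta'\omega-|d\omega|_{g'}^2=\gamma'^{ij}\Ric_{ij}-\nabla_i\nabla_j\gamma'^{ij}+\gamma'^{ij}C^k_{jl}C^l_{ik}.
\]
Since $\mu=e^{-f-\omega}\vol_{g'}$, we obtain $\kappa(g',\mu)$ by adding $2\nabla_i(\gamma'^{ij}f_j)-\gamma'^{ij}f_if_j$. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
After rescaling $g_X$ we may take $t=1$. At a point, choose orthonormal bases $e_i$ and $\bar e_\alpha$ with $Pe_i=\lambda_i\bar e_i$, where $\lambda_i\ge0$ and $\lambda_i=0$ for $i>m$. Put
\[
c_i=(1+\lambda_i^2)^{-1/2},\qquad s_i=\lambda_ic_i .
\]
The graph has the orthonormal tangent frame $c_i(e_i,\lambda_i\bar e_i)$ and normal frame $c_\alpha(-\lambda_\alpha e_\alpha,\bar e_\alpha)$. In these frames $A$ has components $h^\alpha_{ij}=c_\alpha c_ic_j(\nabla d\pi)^\alpha_{ij}$. We set $h^\alpha_{ij}=0$ for $\alpha>m$.

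Let $S=(1+PP^*)^{1/2}$. Differentiating $S^2=1+PP^*$ and $SY=P$ shows that a variation $\dot P$ of $P$ produces
\begin{equation}\label{eq:dY}
\dot Y_{\alpha i}=\frac{c_\alpha c_i}{c_\alpha+c_i}\big((1+c_\alpha c_i)\dot P_{\alpha i}-s_\alpha s_i\dot P_{i\alpha}\big).
\end{equation}
Hence the covariant derivative of $Y$ is
\begin{equation}\label{eq:nablaY}
Y^\alpha_{i;k}=\frac{(1+c_\alpha c_i)h^\alpha_{ik}-s_\alpha s_ih^i_{\alpha k}}{c_k(c_\alpha+c_i)} .
\end{equation}

Apply Lemma \ref{lem:change} to $g'=g_1$ and to $g'=g$. The inverse of $g_1$ is $g^{-1}-Y^*Y$. In the $g_1$-orthonormal basis $c_ie_i$, the components of $C$ are $\lambda_kh^k_{ij}$. Commuting derivatives gives
\begin{multline*}
\dv_\mu\dv_\mu(Y^*Y)-\langle\Ric_g+\nabla^2f,Y^*Y\rangle\\
=\sum Y^\alpha_{i;k}Y^\alpha_{k;i}+|\tau|^2+2\langle Y,\nabla\tau\rangle-\sum_{i\ne j}\lambda_i\lambda_js_is_jK_{ij},
\end{multline*}
where $K_{ij}\le0$ are sectional curvatures of $X$. So the inequality holds with
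\[
\cQ=\sum_{\alpha,i,k}\big(Y^\alpha_{i;k}Y^\alpha_{k;i}+\lambda_\alpha\lambda_ih^\alpha_{ik}h^i_{\alpha k}\big).
\]
We group the terms of $\cQ$ according to the multiset $\{\alpha,i,k\}$.

\emph{Three equal indices.} Here $Y^\alpha_{\alpha;\alpha}=h^\alpha_{\alpha\alpha}$, and the contribution is $(h^\alpha_{\alpha\alpha})^2/c_\alpha^2\ge0$.

\emph{The multiset $\{\alpha,i,i\}$ with $i\neq\alpha$.} Put $u=h^\alpha_{ii}$, $v=h^i_{\alpha i}$, $a=c_\alpha$, $c=c_i$ and $E=Y^\alpha_{i;i}$. By \eqref{eq:nablaY},
\[
E=\frac{(1+ac)u-s_\alpha s_iv}{c(a+c)},\qquad Y^i_{\alpha;i}=\frac{(1+ac)v-s_\alpha s_iu}{c(a+c)},\qquad Y^i_{i;\alpha}=\frac{cv}a .
\]
With $\beta=\lambda_i^2+\frac{2(1+ac)}{a(a+c)}$, the contribution is
\begin{align*}
E^2+2Y^i_{\alpha;i}Y^i_{i;\alpha}+2\lambda_\alpha\lambda_iuv+\lambda_i^2v^2
&=E^2+\frac{2s_\alpha s_i}{c(a+c)}uv+\beta v^2\\
&=(u-E)^2+\Big(\frac{2(1+ac)}{c(a+c)}-1\Big)u^2+\beta v^2 .
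\end{align*}
This is at least $(u-E)^2$, because $1+ac\ge c(a+c)$.

\emph{Three distinct indices.} Call them $1,2,3$, and put $x_1=h^1_{23}$, $x_2=h^2_{13}$, $x_3=h^3_{12}$. Let $D=(c_1+c_2)(c_1+c_3)(c_2+c_3)$. Multiplied by $\frac12c_1c_2c_3D$, the contribution is the cyclic sum of
\[
c_1(c_2+c_3)\big((1+c_1c_2)x_1-s_1s_2x_2\big)\big((1+c_1c_3)x_1-s_1s_3x_3\big)+c_3D\,s_1s_2x_1x_2 .
\]
The coefficient of $x_1^2$ in this sum is at least $c_1(c_2+c_3)$. The coefficient of $x_1x_2$ is $s_1s_2$ times
\[
-c_1(c_2+c_3)(1+c_1c_3)-c_2(c_1+c_3)(1+c_2c_3)+c_3(c_1+c_2)s_3^2+c_3D=-2c_1c_2s_3^2 .
\]
So the sum is at least $\sum_{i<j}c_ic_j(|x_i|-|x_j|)^2\ge0$.

We have shown that
\begin{equation}\label{eq:Q}
\cQ\ \ge\ \sum_{\alpha}\sum_{i\ne\alpha}\big(h^\alpha_{ii}-Y^\alpha_{i;i}\big)^2 .
\end{equation}
Now $H^\alpha-\sigma^\alpha=\sum_i(h^\alpha_{ii}-Y^\alpha_{i;i})$. By \eqref{eq:nablaY}, the terms with $i=\alpha$ or $i>m$ vanish. If $m\le2$, at most one term remains for each $\alpha$, and \eqref{eq:Q} gives $\cQ\ge|H-\sigma|^2$.
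\end{proof}

\section{Existence of the Graph}\label{sec:existence}

Assume that we are in case (a) or (b) of Theorem \ref{thm:descent}. Let $\Pi$ be the space of smooth equivariant maps $M\to X$. Given $q\in\Pi$ and $\varepsilon>0$, we consider the equation
\begin{equation}\label{eq:main}
\dv_\mu Y_\delta(d\pi)=-\varepsilon\exp_\pi^{-1}q,\qquad\pi\in\Pi .
\end{equation}
Write $\rho=d(\pi,q)$, so that $|\tau|=\varepsilon\rho$ for a solution. Let $\ell_1\ge\dots\ge\ell_m$ be the singular values of $P$ for the metrics $g$ and $g_X$, and put $w_i=(\delta+\ell_i^2)^{1/2}$.

In a Hadamard manifold, $\Hess\frac12d(\cdot,q)^2\ge1$ and $\exp_y^{-1}$ is $1$-Lipschitz. Also $PY^*$ is symmetric and non-negative, and $\|Y\|\le1$ in operator norm. Hence every solution satisfies
\begin{equation}\label{eq:pressure}
\langle Y,\nabla\tau\rangle\ \ge\ \varepsilon\langle Y,P\rangle-\varepsilon m\|dq\|,\qquad\langle Y,P\rangle\ge\max(0,\ell_1-\sqrt\delta).
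\end{equation}

\begin{proposition}\label{prop:existence}
Fix $\varepsilon,\delta_0>0$ and a compact metric space $Z$. Let $(g_z,\mu_z)$ be a continuous family of invariant pairs, and $q_{z,\delta}\in\Pi$ a continuous family indexed by $Z\times[0,\delta_0]$. Let $\mathcal S$ be the set of triples $(z,\delta,\pi)$ with $0<\delta\le\delta_0$ that solve \eqref{eq:main}. Then the maps $\pi$ occurring in $\mathcal S$ form a precompact subset of $\Pi$, and $\mathcal S\to Z\times(0,\delta_0]$ is a covering map, possibly with empty fibres.
\end{proposition}

Throughout the proof, the positive constants $c$ and $C$ are independent of $(z,\delta,\pi)\in\mathcal S$. Fix a compact set $M_0\subset M'$ with $G\cdot M_0=M$, and write $o=\pi_0(M')$. Fix a subspace $\kp\subset\kg$ that maps isomorphically onto the infinitesimal transvections of $X$ at $o$. For $\xi\in\kp$, denote by $\xi_M$ and $\xi_X$ the corresponding vector fields.

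\subsection{The Gradient Estimate}

\begin{lemma}\label{lem:gradient}
We have $\rho\le C$ and $c\le\ell_i\le C$. The invariant function $\psi=f+\log(w_1\cdots w_m)$ satisfies
\begin{equation}\label{eq:subharmonic}
\Delta_{g_t}\psi\ \ge\ c|\nabla d\pi|_g^2-C .
\end{equation}
\end{lemma}

\begin{proof}
Equivariance gives $d\pi(\xi_M)=\xi_X\circ\pi$. For $X=\R$, the evaluation map $\kp\to T_yX$ is an isometry. For $X=\HH^2$, its singular values are $1$ and $\cosh d(y,o)$. Since $|\xi_M|\le C|\xi|$ on $M_0$, we get
\[
\ell_m\ge c,\qquad\text{and}\qquad \ell_1\ge ce^\rho\quad\text{if }X=\HH^2 .
\]
If $X=\R$, then $\rho\le C$. Indeed, at a maximum of $\pi-q$ we have $d\pi=dq$ and $\Hess\pi\le\Hess q$. So $\varepsilon(\pi-q)\le\dv_\mu Y_\delta(dq)\le C$ there. Minima are treated in the same way.

Up to a constant, $\mu=e^{-\psi}\vol_{g_t}$. The Gauss equation gives $\kappa_{g_t}\le|H|^2-|A|^2+C$, as $X$ has non-positive curvature. By Proposition \ref{prop:graph},
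\[
2\Delta_{g_t}\psi-|d\psi|_{g_t}^2=\kappa(g_t,\mu)-\kappa_{g_t}\ \ge\ |A|^2+|H-\sigma|^2-|H|^2+2\langle Y,\nabla\tau\rangle-C .
\]
We have $|H|^2\le n|A|^2$ and $|\sigma|\le\varepsilon\rho+C$. Together with \eqref{eq:pressure}, this yields
\begin{equation}\label{eq:psi}
2\Delta_{g_t}\psi\ \ge\ \tfrac12|A|^2+2\varepsilon\ell_1-C(1+\rho^2).
\end{equation}
At a maximum of $\psi$ we find $\ell_1\le C(1+\rho^2)$. In both cases this bounds $\ell_1$ at that point, so $\psi\le C$ everywhere. Since $w_m\ge c$, it follows that $\ell_1\le C$ everywhere. Then $\rho\le C$ also for $X=\HH^2$.

For $i,j>m$ we have $h^\alpha_{ij}=(\nabla d\pi)^\alpha_{ij}/w_\alpha$, with $\nabla d\pi$ measured in $g$ and $g_X$. So $|A|$ controls $\nabla d\pi$ on $\ker P\times\ker P$. Differentiating $d\pi(\xi_M)=\xi_X\circ\pi$ shows that $\nabla d\pi(\cdot,\xi_M)$ is bounded on $M_0$. The splitting $TM=\ker P\oplus\kp_M$ has bounded projections there. Hence $|\nabla d\pi|\le C(1+|A|)$, and \eqref{eq:subharmonic} follows from \eqref{eq:psi}.
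\end{proof}

\subsection{Higher Estimates}
The use of a bounded subsolution to obtain regularity for a system is familiar from the theory of harmonic maps and minimal graphs; see \cite{HJW}. We need the following theorem of Giusti and Miranda \cite{GM} (see also \cite{Giaquinta}). Let $w$ be a weak solution of a system $\partial_i(a^{ij}(w)\partial_jw)=0$ on a ball $B_r\subset\R^d$, where the coefficients are bounded, uniformly continuous and uniformly strongly elliptic. There are $\varepsilon_0,C_0>0$, depending only on the coefficients, such that
\begin{equation}\label{eq:GM}
r^{2-d}\int_{B_r}|Dw|^2\le\varepsilon_0\quad\Longrightarrow\quad[w]_{C^{1/2}(B_{r/4})}\le C_0r^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:higher}
All covariant derivatives of $d\pi$ are bounded uniformly on $\mathcal S$.
\end{lemma}

\begin{proof}
The system on $M$ degenerates as $\delta\to0$, so we first restrict it to $M'$. Let $d=\dim M'$. Cover $M_0$ by finitely many charts $x$ of $M'$, and use $(x,\xi)\mapsto\exp(\xi)x$, $\xi\in\kp$, as charts of $M$. Identify $X$ with $\R^m$ and put $u=\pi|_{M'}$. Then $\pi(x,\xi)=\exp(\xi)u(x)$, so at $\xi=0$ equation \eqref{eq:main} takes the form
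\begin{equation}\label{eq:slice}
\partial_i\big(a^i(x,u,Du)\big)+b(x,u,Du)=0 .
\end{equation}
Whatever the value of $Du$, the matrix $P$ is surjective. So the coefficients are smooth, and they depend continuously on $(z,\delta)\in Z\times[0,\delta_0]$.

By \eqref{eq:dY} and rescaling, the derivative of $Y_\delta$ is a symmetric form with
\[
\langle\dot Y,\dot P\rangle\ \ge\ w_1^{-1}\big|\dot P|_{\ker P}\big|^2 .
\]
A variation of $Du$ gives a $\dot P$ that vanishes on $\kp_M$, and so is controlled by its restriction to $\ker P$. Thus \eqref{eq:slice} is strongly elliptic, uniformly for $\delta\in[0,\delta_0]$ and bounded $u$ and $Du$.

Similarly, the inverse of $g_t$ satisfies $|\eta|_{g_t}\ge|\eta|_{\ker P}|_g$. It is therefore uniformly positive on covectors $\eta$ that annihilate $\kp_M$. Since $\psi$ is independent of $\xi$ and $|D\psi|\le C(1+|D^2u|)$, inequality \eqref{eq:subharmonic} becomes
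\begin{equation}\label{eq:slicepsi}
\partial_i(p^{ij}\partial_j\psi)\ \ge\ c|D^2u|^2-C .
\end{equation}
Here $\psi$ and $p^{ij}$ are smooth functions of $(x,u,Du)$, and $p^{ij}$ is uniformly elliptic.

Suppose that $\Lambda_j=\sup|\nabla d\pi_j|\to\infty$ along a sequence in $\mathcal S$. The supremum is attained at some $x_j\in M_0$. Put
\[
v_j(y)=\Lambda_j\big(u_j(x_j+y/\Lambda_j)-u_j(x_j)\big).
\]
The first and second derivatives of $v_j$ are bounded. Schauder estimates for the differentiated system give local $C^{2,\alpha}$ bounds. So a subsequence converges in $C^2_{\mathrm{loc}}$ to a map $v\colon\R^d\to\R^m$ with bounded gradient and $D^2v(0)\ne0$. It solves a strongly elliptic system $\partial_i(a^i(Dv))=0$. By \eqref{eq:slicepsi}, the bounded function $\psi=\psi(Dv)$ satisfies $\partial_i(p^{ij}\partial_j\psi)\ge c|D^2v|^2$ weakly.

The function $\varphi=\sup\psi-\psi$ is a bounded non-negative supersolution with infimum $0$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, its mean over $B_{2r}$ tends to $0$ as $r\to\infty$. Hence so does the mean of $\varphi^2$. Let $\zeta$ be a standard cut-off function for $B_r\subset B_{2r}$, and let $\theta>0$. Testing with $\zeta^2/(\varphi+\theta)$ gives $\int\zeta^2|D\varphi|^2(\varphi+\theta)^{-2}\le Cr^{d-2}$. Now test with $\zeta^2$, apply the Cauchy--Schwarz inequality and let $\theta\to0$:
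\[
\int_{B_r}|D^2v|^2\le\frac Cr\int\zeta|D\varphi|\le Cr^{d/2-2}\Big(\int_{B_{2r}}\varphi^2\Big)^{1/2}=o(r^{d-2}).
\]
Thus \eqref{eq:GM} applies to $w=Dv$ for all large $r$. It shows that $Dv$ is constant, a contradiction.

So $\nabla d\pi$ is uniformly bounded. Schauder estimates for \eqref{eq:slice} then bound all higher derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
By Lemmas \ref{lem:gradient} and \ref{lem:higher}, the solutions form a precompact set and $\mathcal S\to Z\times(0,\delta_0]$ is proper. It remains to show that this map is a local homeomorphism. By the implicit function theorem and elliptic regularity, it suffices to invert the linearisation between H\"older spaces of invariant sections of $\pi^*TX$. This linearisation is
\[
\mathcal Lv=\dv_\mu\big(DY_\delta(P)\nabla v\big)+\sum_iR^X(v,Pe_i)Ye_i-\varepsilon\Hess\big(\tfrac12d(\cdot,q)^2\big)v .
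\]
For $\delta>0$, the form $DY_\delta(P)$ is symmetric and positive definite by \eqref{eq:dY}. The zeroth-order part of $\mathcal L$ is at most $-\varepsilon$.

In case (a), $\mathcal L$ is a scalar operator. The maximum principle and the method of continuity apply to invariant functions. As a starting point we take $\Delta-1$, which is inverted by integrating the heat semigroup.

In case (b), choose $0\le\chi\in C_c^\infty(M)$ with $\int_G\chi(g^{-1}x)\,dg=1$. Since $G$ is unimodular, $\int\chi\,\dv_\mu V\,d\mu=0$ for every invariant vector field $V$. So $-\mathcal L$ is coercive on invariant $H^1$-sections, with respect to $\chi\mu$. The Lax--Milgram theorem gives a unique invariant weak solution of $\mathcal Lv=v'$. Averaging test sections over $G$ shows that it is a weak solution on $M$, and elliptic regularity applies.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

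\subsection{Passing to a Subgroup}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
The space $\Pi$ is contractible, by geodesic homotopy. Define
\begin{align*}
\cF&=\{(g,\mu,\pi):\kappa_\infty(g,\mu,\pi)>0\},\\
\cA&=\{(g,\mu,\pi)\in\cF:\kappa(g+t\pi^*g_X,\mu)>0\text{ for all }t\ge0\}.
\end{align*}
The map $I_L^G$ factors as $\cP(M',L)\to\cA\to\cP(M,G)$. The first arrow is $p\mapsto(I_L^G(p),\pi_0)$, and the second forgets $\pi$. We show that both are weak equivalences.

\emph{The first arrow.} Replacing $g$ by $g+s\pi^*g_X$ preserves $\cF$ and $\cA$. By Lemma \ref{lem:adiabatic}, it moves any compact subset of $\cF$ into $\cA$ for large $s$. So $\cA\subset\cF$ is a weak equivalence.

Let $\pi_s$ be the geodesic homotopy from $\pi_0$ to $\pi$. Lift $-\partial_s\pi_s$ horizontally along $\pi_s$, using a fixed invariant metric, and integrate. This gives an equivariant diffeomorphism $\Phi_\pi$ of $M$, continuous in $\pi$, with $\pi\circ\Phi_\pi=\pi_0$. Hence $\cF\cong\cF_0\times\Pi$, where $\cF_0$ is the part of $\cF$ with $\pi=\pi_0$. Restriction $\cF_0\to\cP(M',L)$ has convex fibres, and $I_L^G$ provides a section. So the first arrow is a weak equivalence.

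\emph{The second arrow in case} (c). Here $\Pi=\{\pi_0\}$, and the only invariant section of $\pi_0^*TX$ is zero. So $\tau=0$. Proposition \ref{prop:graph} gives $\kappa(g_t,\mu)\ge\kappa(g,\mu)$ for all $t$, and the second arrow is a homeomorphism.

\emph{The second arrow in cases} (a) \emph{and} (b). Let $(g_z,\mu_z)$ be a family in $\cP(M,G)$ indexed by a disc $D^k$. Suppose that it has a lift $(g_z,\mu_z,\pi_z)\in\cA$ over $\partial D^k$. We must deform these data, keeping a lift over the boundary, until the lift extends over the disc.

Extend $\pi_z$ to a family in $\Pi$ over $D^k$. Attach a collar $\partial D^k\times[0,T]$, and place the triple $(g_z+s\pi_z^*g_X,\mu_z,\pi_z)\in\cA$ at $(z,s)$. This is a deformation of the permitted kind. Call the larger disc $Z$, and put $s=0$ on $D^k$. By Lemma \ref{lem:adiabatic}, there are $\lambda,\Lambda>0$, \emph{independent of $T$}, such that on $Z$
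\[
\kappa(g_z,\mu_z)\ge\lambda,\qquad\|d\pi_z\|\le\Lambda .
\]
Fix $\varepsilon>0$ with $2\varepsilon m(\Lambda+1)\le\lambda/2$.

Put $\eta_{z,\delta}=\dv_{\mu_z}Y_\delta(d\pi_z)$. Let $P=d\pi_z$ and $B=PP^*$, computed in the metric before $s\pi_z^*g_X$ is added. The vector field $Y_\delta$ of the stretched metric is then
\[
(1+sB)^{-1/2}\big(\delta+(1+\delta s)B\big)^{-1/2}P .
\]
The matrices $B$ range over a compact set of positive definite matrices. So $\eta_{z,\delta}=O\big((1+s)^{-1/2}(1+\delta)^{-1/2}\big)$ in $C^1$, for the unstretched metrics and hence also for the stretched ones.

Choose a continuous function $\chi\colon Z\times[0,\delta_0]\to[0,1]$ that equals $1$ where $z\in\partial Z$ or $\delta=\delta_0$. We can arrange that it vanishes unless $s\ge T/2$ or $\delta\ge\delta_0/2$. Define
\[
q_{z,\delta}=\exp_{\pi_z}\big(-\chi(z,\delta)\,\eta_{z,\delta}/\varepsilon\big).
\]
Take $T$ and then $\delta_0$ large. Then $\|dq_{z,\delta}\|\le\Lambda+1$, and $\kappa(g_z+t\pi_z^*g_X,\mu_z)>0$ for all $z\in Z$ and $0\le t\le1/\delta_0$.

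Wherever $\chi=1$, the map $\pi_z$ solves \eqref{eq:main}. By Proposition \ref{prop:existence} and homotopy lifting, there is a continuous family of solutions $\pi_{z,t}$, $t=1/\delta\ge1/\delta_0$, that starts at $\pi_z$. By uniqueness of lifts, $\pi_{z,t}=\pi_z$ for $z\in\partial Z$. Set $\pi_{z,t}=\pi_z$ for $t\le1/\delta_0$. For $t\ge1/\delta_0$, Proposition \ref{prop:graph} and \eqref{eq:pressure} give
\[
\kappa(g_z+t\pi_{z,t}^*g_X,\mu_z)\ \ge\ \lambda-2\varepsilon m(\Lambda+1)\ \ge\ \lambda/2 .
\]
So $(g_z+t\pi_{z,t}^*g_X,\mu_z)$, $t\ge0$, is a homotopy in $\cP(M,G)$. Over $\partial Z$ it is lifted to $\cA$ by $\pi_z$.

The maps $\pi_{z,t}$ form a precompact set. By Lemma \ref{lem:adiabatic}, there is $t_1\ge1/\delta_0$ such that
\[
|\kappa(g_z+t\pi^*g_X,\mu_z)-\kappa_\infty(g_z,\mu_z,\pi)|<\lambda/8
\]
for all $t\ge t_1$, all $z$ and all $\pi$ in this set. Apply this to $\pi=\pi_{z,t_1}$. We get first $\kappa_\infty\ge3\lambda/8$, and then $\kappa(g_z+t\pi^*g_X,\mu_z)\ge\lambda/4$ for all $t\ge t_1$. Thus at time $t_1$ the maps $\pi_{z,t_1}$ lift the whole family to $\cA$.
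\end{proof}

\subsection{Passing to a Quotient}

\begin{proposition}\label{prop:vector}
Let $V\cong\R^k$ be a closed normal subgroup of $G$, and suppose that conjugation by $G$ preserves an inner product $h_0$ on $V$. Then $I_K^G$ is a weak homotopy equivalence if and only if $I_K^{G/V}$ is.
\end{proposition}

\begin{proof}
The group $V$ acts freely, and $M/V=(G/V)\times_KN$. An invariant pair $(g,\mu)$ on $M$ amounts to:
\begin{itemize}
\item an invariant pair $(\bar g,\bar\mu)$ on $M/V$, where $\bar\mu$ is $\mu$ divided by Haar measure;
\item an invariant connection $\theta$ on $M\to M/V$;
\item an equivariant map $h$ from $M/V$ to the space of inner products on $V$.
\end{itemize}
O'Neill's formula \cite[Chapter 9]{Besse} gives
\[
\kappa(g,\mu)=\kappa(\bar g,\bar\mu)-\tfrac14|d\theta|_h^2-\tfrac14|h^{-1}dh|^2 .
\]
So there is a map $Q\colon\cP(M,G)\to\cP(M/V,G/V)$.

Consider a disc in the target of $Q$, with a lift $(\theta_z,h_z)$ over its boundary. Fix an invariant connection $\theta_0$ and a small $\eta>0$. Deform the lift in three stages, keeping $(\bar g,\bar\mu)$ fixed. First scale $h_z$ to $\eta h_z$. Then move $\eta h_z$ geodesically to $\eta h_0$. Finally move $\theta_z$ linearly to $\theta_0$.

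The term $|h^{-1}dh|^2$ never increases, because the space of inner products has non-positive curvature and $h_0$ is constant. The term $|d\theta|_h^2$ decreases in the first stage and is $O(\eta)$ afterwards. So for small $\eta$ positivity is preserved, and the lift $(\theta_0,\eta h_0)$ extends over the disc. Hence $Q$ is a weak equivalence.

Define $I_K^G$ using a $K$-invariant complement of $\kk$ that contains the Lie algebra of $V$. The quotient of $g_N\oplus tb$ is then $g_N\oplus t\bar b$ for an invariant metric $\bar b$. So $Q\circ I_K^G$ is homotopic to $I_K^{G/V}$.
\end{proof}

\subsection{Conclusion of the Proof}
We use standard facts about maximal compact subgroups, for which see \cite[Chapter XV]{Hochschild}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both spaces of metrics are open subsets of Fr\'echet spaces. By Palais' theorem \cite[Theorem 15]{Palais} and Lemma \ref{lem:conformal}, it suffices to prove that $I_K^G$ is a weak equivalence. We argue by induction on $\dim G$.

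Suppose that $G$ has a non-trivial homomorphism to $\R$. Let $L$ be its kernel, and apply Theorem \ref{thm:descent}(a). If there is no such homomorphism, then $G$ is unimodular. If moreover $r\ge1$, let $L$ be the stabiliser of a $K$-fixed point of $X_1$. By \eqref{star}, Theorem \ref{thm:descent}(b) or (c) applies.

In both cases $L$ is connected, since $G/L$ is simply connected, and $K$ is maximal compact in $L$. The symmetric spaces attached to $L$ are among the $X_i$, and $L_x=G_x$ for $x\in M'$. So the action of $L$ on $M'$ satisfies \eqref{star}. Lemma \ref{lem:stages} completes the inductive step.

It remains to treat the case where $r=0$ and $G$ has no non-trivial homomorphism to $\R$. Let $U$ be the nilradical of $G$. The Lie algebra of $G/U$ is a sum of an abelian and a compact semisimple algebra. So $G/U$ is the product of a vector group and a compact group, and is therefore compact. Hence $G=UK$. The intersection $T=U\cap K$ is the maximal compact subgroup of $U$. It is a torus, normal and hence central in $G$.

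Let $p\colon\widetilde U\to U$ be the universal cover, and put $\widetilde G=\widetilde U\rtimes K$. The homomorphism $\widetilde G\to G$, $(u,k)\mapsto p(u)k$, is surjective. Its kernel is central and isomorphic to the vector group $p^{-1}(T)$. By Proposition \ref{prop:vector}, we may replace $G$ by $\widetilde G$, keeping $K$ and $N$.

The centre of $\widetilde U$ is a normal vector subgroup on which $\widetilde G$ acts through $K$. The quotient by it is again of the form $\widetilde U'\rtimes K$, with $\widetilde U'$ simply connected and nilpotent. Repeated use of Proposition \ref{prop:vector} now reduces the assertion to $G=K$, where it is trivial.

Finally, we check \eqref{star}. Case (2) is immediate. In case (1), every stabiliser contains a conjugate of $[K,K]$. Write $X_i=G_i/K_i$, where $G_i$ is the adjoint simple group and $K_i$ contains the image of $K$. The compact semisimple group $[K_i,K_i]$ lifts, up to finite cover, to a compact subgroup of a Levi subgroup of $G$. So the image of $[K,K]$ is $[K_i,K_i]$.

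The isotropy representation of $K_i$ is faithful and irreducible. The vectors fixed by $[K_i,K_i]$ form a subrepresentation, so either there are none except $0$, or $K_i$ is abelian. In the first case $[K,K]$ fixes exactly one point of $X_i$. The same is then true of each stabiliser, since compact groups have fixed points. In the second case $\dim X_i=2$.
\end{proof}

\begin{remark}\label{rem:gap}
The scalar curvature inequality in Proposition \ref{prop:graph} holds for every $m$. For $m\ge3$, however, \eqref{eq:Q} gives only $\cQ\ge|H-\sigma|^2/(m-1)$. In high dimensions this does not absorb the term $-|H|^2$ from the Gauss equation, and we have no substitute for \eqref{eq:psi}. This is the reason for \eqref{star}. The same difficulty arises for disconnected groups, where the component group may permute several lines or hyperbolic planes, so that they cannot be treated one at a time.
\end{remark}

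\section{Two Applications}\label{sec:applications}

\subsection{The Converse of Induction}

\begin{corollary}\label{cor:converse}
Let any connected Lie group $G$ act properly and cocompactly on $M=G\times_KN$. Then $M$ has a $G$-invariant metric of positive scalar curvature if and only if $N$ has a $K$-invariant one.
\end{corollary}

\begin{proof}
We may assume that $N$ is connected. If $K$ acts through an abelian group, apply Theorem \ref{thm:main}. Otherwise $\cR^+(N)^K$ is non-empty by the theorem of Lawson and Yau \cite{LY}, in the invariant form given in \cite[Theorem 1.6]{CSS}. Then $\cR^+(M)^G$ is non-empty by \cite{GMW}.
\end{proof}

\subsection{Homotopy Types}

\begin{corollary}
Let $G$ be connected, and let $N$ be connected of dimension at least $2$.
\begin{enumerate}
\item Suppose that \eqref{star} holds and that $K$ has a normal circle subgroup with a fixed component of codimension two in $N$. Then $\cR^+(M)^G$ is contractible.
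\item If $K$ acts trivially on $N$, then $\cR^+(G/K\times N)^G$ is homotopy equivalent to the space of all metrics of positive scalar curvature on $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the hypothesis of (1), $\cR^+(N)^K$ is contractible by \cite{BH}. Both statements now follow from Theorem \ref{thm:main}.
\end{proof}

For example, let $G=SL(2,\R)$, and let $K=SO(2)$ act on $N=S^d$ with $d\ge6$. If $K$ rotates a single plane, then $\cR^+(M)^G$ is contractible. If $K$ acts trivially, then $\cR^+(M)^G$ has infinitely many non-trivial homotopy groups, by the theorem of Botvinnik, Ebert and Randal-Williams \cite{BERW}.

\end{document}
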